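\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newenvironment{enuma}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\HH}{HH}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PT}{\mathbb{P}T}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calp}{\mathcal{P}}
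\newcommand{\calt}{\mathcal{T}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\La}{\Lambda}
\renewcommand{\tilde}{\widetilde}

\title{Algebras from surfaces with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the finite dimensional algebras obtained from a gentle algebra by placing a Gorenstein algebra $C$ at every vertex and twisting it along the arrows. These algebras are in general wild. We classify them up to derived equivalence as soon as the number of cycles of the gentle algebra exceeds a bound that depends only on $C$. A complete invariant is the marked surface together with a local system of derived categories on its projectivized tangent bundle. As an application, we prove unique factorization and cancellation for tensor products of gentle algebras up to derived equivalence.
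\end{abstract}

\maketitle

\section{Introduction}

We extend the derived classification of algebras that come from surfaces to \emph{algebras with coefficients}. This class contains the gentle algebras, their tensor products with arbitrary Gorenstein algebras, and twisted forms of these products. Most of its members are wild, and we show that their derived categories nevertheless remember the surface.

Let $A=kQ/I$ be a gentle algebra over an algebraically closed field $k$. It determines an oriented surface $\Sigma$ with a set $M$ of marked points on the boundary and a line field $\eta$. The fundamental group of $\Sigma$ is free, and its rank $b(A)=|Q_1|-|Q_0|+1$ is the number of cycles of $Q$. Now place a copy of an algebra $C$ at every vertex of $Q$, place an invertible $C$-bimodule $\sigma_a$ on every arrow $a$, and impose the relations of $A$. This gives a finite dimensional algebra $A\langle C,\sigma\rangle$, see Definition \ref{def coeff}, which is $A\otimes C$ when $\sigma$ is trivial. The line field and the twist combine into one homomorphism
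\[\rho\colon \pi_1(\PT\Sigma)\longrightarrow \DPic(C)\]
from the fundamental group of the projectivized tangent bundle to the derived Picard group. We call $\rho$ the \emph{local system} of the algebra.

For $C=k$ the classification is known. David-Roesler and Schiffler introduced surface algebras in \cite{DS} and expressed the invariant of Avella-Alaminos and Geiss \cite{AG} in terms of the surface. Amiot and Grimeland refined this invariant for cuts of triangulations \cite{AGr}. Following the work of Haiden, Katzarkov and Kontsevich \cite{HKK} and of Lekili and Polishchuk \cite{LP}, it was shown by Amiot, Plamondon and Schroll \cite{APS} and by Opper \cite{Op} that $(\Sigma,M,\eta)$ is a complete derived invariant of $A$. For graded gentle algebras, see \cite{JSW}. The proofs that the surface is an invariant rest on the description of all indecomposable complexes by curves \cite{HKK,OPS}.

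Categories on surfaces with coefficients in another category are used in the study of spectral networks \cite{HKS} and in the categorification of higher Teichm\"uller spaces \cite{Ch}. One would like to know whether such a category still determines its surface, its coefficients and their monodromy. The methods above do not apply, because the indecomposable objects can no longer be classified.

Our main result answers this question for the algebras $A\langle C,\sigma\rangle$. Let $r(C)$ be the largest rank of a free group by which $C$ has a connected grading. It is at most $\dim\HH^1(C)$.

\begin{thmone}
Let $A,A'$ be gentle algebras and let $C,C'$ be Gorenstein algebras such that $b(A)$ and $b(A')$ are both greater than $\max\{1,r(C),r(C')\}$. Then $A\langle C,\sigma\rangle$ and $A'\langle C',\sigma'\rangle$ are derived equivalent if and only if there are an orientation preserving diffeomorphism $f\colon(\Sigma,M)\to(\Sigma',M')$ and an equivalence $\Psi\colon\per C\to\per C'$ such that
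\[\rho'(f_*g)\cong\Psi\,\rho(g)\,\Psi^{-1}\qquad\text{for all } g\in\pi_1(\PT\Sigma).\]
\end{thmone}

The Gorenstein algebras include all algebras of finite global dimension and all self-injective algebras. For a fixed $C$, the inequality excludes only finitely many topological types of $\Sigma$. Some bound of this kind is necessary, as the isomorphism $A\otimes A'\cong A'\otimes A$ shows. For $C=C'=k$, we obtain a new proof of the theorem of \cite{APS,Op} for algebras with at least two cycles. Without a twist, the statement becomes the following.

\begin{thmtwo}
Under the hypotheses of Theorem 1, the algebras $A\otimes C$ and $A'\otimes C'$ are derived equivalent if and only if $A$ is derived equivalent to $A'$ and $C$ is derived equivalent to $C'$.
\end{thmtwo}

We then prove a cancellation and unique factorization theorem in which no bound depending on $C$ appears.

\begin{thmthree}
Let $A_1,\dots,A_r,A'_1,\dots,A'_s$ be gentle algebras with at least two cycles each, and let $C$ be any Gorenstein algebra. If
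\[A_1\otimes\dots\otimes A_r\otimes C\qquad\text{and}\qquad A'_1\otimes\dots\otimes A'_s\otimes C\]
are derived equivalent, then $r=s$ and, after renumbering, $A_i$ is derived equivalent to $A'_i$ for every $i$.
\end{thmthree}

The proof of Theorem 1 has two parts. First we lift a derived equivalence to the universal coverings of the surfaces. There the boundary can be recognized intrinsically: an object lies along the boundary exactly when the powers of the Serre functor move it off to infinity. The coefficients then reappear as the categories of objects stretched between two boundary lines.

The first part builds on known ideas. Gradings by abelian groups are transported along derived equivalences by means of algebraic groups in \cite{HS,Ro}, and Pan has recently compared gradings of cluster equivalent algebras by making torus actions commute \cite{Pan}. Tilting objects are lifted to Galois coverings by Le Meur \cite{LM}, and Paquette, Prasad and Wehlau have shown that rigid modules lift when the group is free \cite{PPW}. Lemma \ref{lem gradable} is a version of their result for complexes. The closest precedent for Theorem 1 that we know is the work of Kartal \cite{Ka}, who distinguishes a twisted tensor product over the punctured torus from the untwisted one, under vanishing hypotheses on the Hochschild cohomology of the coefficients.

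Section \ref{sect 2} fixes notation and recalls the geometric model of a disc. In section \ref{sect 3} we define the algebras and their local systems and prove that the condition in Theorem 1 is sufficient. Derived equivalences are lifted to coverings in section \ref{sect 4}, and the surface is recovered in section \ref{sect 5}, where Theorems 1 and 2 are proved. Section \ref{sect 6} contains the proof of Theorem 3.

\section{Preliminaries and notation}\label{sect 2}

Algebras are finite dimensional, basic and connected, and each comes with a fixed complete set of primitive orthogonal idempotents, denoted by the letters $u,v$. Modules are right modules, paths are composed from left to right, and $D=\Hom_k(-,k)$.

\subsection{Derived categories}
We write $\per\La$ for the category of perfect complexes over an algebra or a locally bounded category $\La$, and we put $\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$. Functors between such categories and their quotients are always given by dg bimodules, and an isomorphism of functors is an isomorphism in the derived category of bimodules. The group of autoequivalences of $\per C$ in this sense is $\DPic(C)$.

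Derived equivalent algebras are related by such an equivalence, and tensor products of derived equivalences are derived equivalences \cite{Ri}. A tilting subcategory $\calt\subset\per\La$ gives an equivalence $\per\calt\to\per\La$, see \cite{Ke}. An autoequivalence that preserves $\calt$ is determined by its restriction to $\calt$, since the corresponding $\calt$-bimodule is concentrated in degree zero.

If $C$ is Gorenstein, then $\nu_C=-\Lo_C DC$ is an autoequivalence of $\per C$, and it is the Serre functor. Gentle algebras are Gorenstein \cite{GR}, and so are tensor products of Gorenstein algebras.

\subsection{Gradings and coverings}
In a grading $\La=\bigoplus_{g\in G}\La_g$ by a group $G$, we require the fixed idempotents to lie in $\La_1$. The \emph{covering} $\La\#G$ is the category with objects $(u,g)$ in which the morphism space between $(u,g)$ and $(v,h)$ is $u\La_{g^{-1}h}v$. Its modules are the graded $\La$-modules, and $G$ acts on it by left multiplication. If $\pi$ is the functor that forgets the grading, then
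\begin{equation}\label{eq cover}
\Hom(\pi X,\pi Y)=\bigoplus_{g\in G}\Hom(X,gY)\qquad\text{for } X,Y\in\per(\La\#G).
\end{equation}

The grading is \emph{connected} if $\La\#G$ is connected. In general $G$ permutes the components of $\La\#G$ transitively. The stabilizer $N$ of a component consists of the degrees of the closed walks in a homogeneous basis of $\La$, so it is generated by at most $\dim\La$ elements. The component itself is the covering of a connected $N$-grading of $\La$. For a connected $G$-grading, the Euler derivations embed $\Hom(G,k)$ in $\HH^1(\La)$, see \cite{CRS}. This gives the bound $r(C)\le\dim\HH^1(C)$.

Let $\varphi\colon G\to G'$ be an isomorphism. An equivalence $\Phi$ from $\per(\La\#G)$ to $\per(\La'\#G')$ is \emph{$\varphi$-compatible} if $\Phi g\cong\varphi(g)\Phi$ for all $g\in G$.

\begin{lemma}\label{lem graded Rickard}
\begin{enuma}
\item Let $\La'$ be $G$-graded, let $T$ be a basic tilting complex over $\La'$ whose indecomposable summands are graded, and give $\La=\End T$ the induced grading. Then there is an $\mathrm{id}$-compatible equivalence $\per(\La\#G)\to\per(\La'\#G)$, and there is a graded tilting complex over $\La$ whose graded endomorphism algebra is $\La'$.
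\item If $G$ is free and there is a $\varphi$-compatible equivalence from $\per(\La\#G)$ to $\per(\La'\#G')$, then $\La$ and $\La'$ are derived equivalent.
\end{enuma}
\end{lemma}

\begin{proof}
Part (a). The dg endomorphism algebra $E$ of $T$ is $G$-graded, and $E\supset\tau_{\le0}E\to\La$ are graded quasi-isomorphisms. So $T$ comes from a graded complex of $\La$-$\La'$-bimodules, which gives the equivalence. Its inverse $\RHom_{\La'}(T,\La')$ is again a graded complex of bimodules, and this is the required tilting complex.

Part (b). Choose isomorphisms $\Phi g\cong\varphi(g)\Phi$ for $g$ in a basis of $G$. Their composites give such isomorphisms for all $g$, compatible with multiplication. By \eqref{eq cover}, the complex $\bigoplus_u\pi\Phi(u,1)$ is then a tilting complex with endomorphism algebra $\La$. This is the covering technique of \cite{As}.
\end{proof}

\subsection{Gentle algebras and graded arcs}
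By \cite{HKK,OPS}, a gentle algebra $A=kQ/I$ is encoded by a compact oriented surface $\Sigma$, a finite set $M\subset\partial\Sigma$, and an embedded graph $\Delta$ with vertex set $M$ which is a deformation retract of $\Sigma$. The edges of $\Delta$ are the vertices of $Q$. The nontrivial paths outside $I$ are the angles between two ends of edges at a marked point, and the arrows are the minimal angles. Boundary components without marked points are allowed. The group $F=\pi_1(\Sigma)=\pi_1(Q)$ is free of rank $b(A)$.

\emph{From now on, all gentle algebras satisfy $b(A)\ge2$.} We write $\tilde\Sigma,\tilde M,\tilde\Delta,\tilde Q,\tilde A$ for the universal coverings. Both $\tilde\Delta$ and $\tilde Q$ are trees. The set $\tilde M$ lies on the boundary of a disc and is cyclically ordered. A \emph{line} is the set of marked points on a boundary component of $\tilde\Sigma$ that has marked points. There are infinitely many lines. Each is an interval of $\tilde M$ ordered like $\ZZ$, and its stabilizer in $F$ is infinite cyclic. The successor of $p\in\tilde M$ is denoted by $p^+$.

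An \emph{arc} $[p,q]$ in $\tilde\Sigma$ is determined by its two distinct endpoints in $\tilde M$, and two arcs \emph{cross} if their endpoints interlace. Let $\calp$ be the universal covering of $\PT\Sigma$, with deck group $\Pi=\pi_1(\PT\Sigma)$. A \emph{graded arc} is an arc together with a lift of its tangent lines to $\calp$. Each intersection of an ordered pair of graded arcs has an integer degree, which is invariant under orientation preserving diffeomorphisms \cite{HKK}. The group $\Pi$ acts on the graded arcs, and we let $z\in\Pi$ be the generator of the fibre that acts as the shift $[1]$.

The edges of $\tilde\Delta$ can be graded so that all angles between them have degree zero. The elements of $\Pi$ that preserve these gradings form the image of a section $s\colon F\to\Pi$. This is the section given by the line field $\eta$ of $A$, and $\Pi=s(F)\times\langle z\rangle$.

\subsection{The derived category of the universal covering}
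The following facts hold for a suitable orientation of $\partial\tilde\Sigma$.
\begin{itemize}
\item[(S1)] Every object of $\per\tilde A$ is a finite direct sum of graded arcs, and the graded edges of $\tilde\Delta$ are the indecomposable projectives $P_x$, $x\in\tilde Q_0$.
\item[(S2)] The space $\Hom^*(\gamma,\delta)$ is one-dimensional if $\gamma$ and $\delta$ have the same endpoints, if they cross, or if $\gamma=[p,q]$ and $\delta=[p,q']$ with $p,q,q'$ in cyclic order. It is zero otherwise. In the last two cases it lies in the degree of the intersection.
\item[(S3)] The cone of a nonzero morphism $[p,q]\to[p,q']$ with $q\ne q'$ is the arc $[q,q']$. If $p,q,q',q''$ are in cyclic order, a composite of nonzero morphisms $[p,q]\to[p,q']\to[p,q'']$ is nonzero.
\item[(S4)] The functor $\nu_{\tilde A}=-\Lo D\tilde A$ is a Serre functor of $\per\tilde A$. Up to shift, it moves both endpoints of an arc to their predecessors.
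\end{itemize}
For a finite subtree of $\tilde\Delta$, these statements are the description in \cite{HKK,OPS} of the derived category of a disc, that is, of Dynkin type $\mathbb A$. They pass to $\per\tilde A$, which is the union of these full subcategories.

Let $\beta_p=[p,p^+]$ be a boundary segment. By (S2), for every arc $\gamma$,
\begin{equation}\label{eq ends}
\Hom^*(\beta_p,\gamma)\ne0\iff p\in\gamma,\qquad\Hom^*(\gamma,\beta_p)\ne0\iff p^+\in\gamma,
\end{equation}
where $p\in\gamma$ means that $p$ is an endpoint of $\gamma$. We let $\Pi$ act on $\per\tilde A$, with $s(g)$ acting by the deck transformation $g$ and $z$ by $[1]$. On objects this is the action on graded arcs.

\section{Algebras from surfaces with coefficients}\label{sect 3}

\subsection{Definition}
\begin{dfn}\label{def coeff}
Let $A=kQ/I$ be gentle and let $C$ be an algebra. A \emph{twist} $\sigma$ assigns to each arrow $a$ a $C$-bimodule $\sigma_a$ such that
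\begin{enuma}
\item $-\Lo_C\sigma_a$ is an autoequivalence of $\per C$;
\item for every path $p=a_1\cdots a_n\notin I$, the complex $\sigma_p=\sigma_{a_1}\Lo_C\cdots\Lo_C\sigma_{a_n}$ has cohomology only in degree zero.
\end{enuma}
For a trivial path, put $\sigma_p=C$. The \emph{algebra with coefficients} is
\[A\langle C,\sigma\rangle=\bigoplus_{p\notin I}\sigma_p.\]
The product is the canonical map $\sigma_p\otimes_C\sigma_q\to\sigma_{pq}$ if $pq$ is a path outside $I$, and zero otherwise.
\end{dfn}

For example, each $\sigma_a$ may be $C$ twisted by an arbitrary automorphism. If $C$ is Gorenstein, one may also put $DC$ on any set of arrows no two of which lie on a common nonzero path.

Let $\La=A\langle C,\sigma\rangle$. After choosing a spanning tree of $Q$, every path has a class in $F$. Placing $\sigma_p$ in the degree of $p$ gives the \emph{standard grading}, whose covering is $\tilde\La=\tilde A\langle C,\sigma\rangle$.

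\subsection{The local system}
By (a), we can define an invertible complex $\sigma_w$ for every walk $w$ in $Q$. In particular $\sigma_g$ is defined for $g\in F$, and $\sigma_x$ is defined for each vertex $x$ of $\tilde Q$, regarded as a walk from the base point.

\begin{dfn}
The \emph{local system} of $\La$ is the homomorphism $\rho\colon\Pi\to\DPic(C)$ with $\rho(s(g))=-\Lo_C\sigma_g^{-1}$ for $g\in F$ and $\rho(z)=[-1]$.
\end{dfn}

Put $\cald=\per(\tilde A\otimes C)$, and let $g\in\Pi$ act on $\cald$ by $g\otimes\rho(g)$. The element $z$ acts trivially, so the action factors through $F$.

\begin{prop}\label{prop untwist}
There is an equivalence $\per\tilde\La\to\cald$ that commutes, up to isomorphism, with each element of $F$.
\end{prop}

\begin{proof}
For each arrow $a\colon x\to y$ of $\tilde Q$, fix an isomorphism $\sigma_a\Lo\sigma_y^{-1}\cong\sigma_x^{-1}$ of complexes of bimodules. The objects $T_x=P_x\otimes\sigma_x^{-1}$ generate $\cald$, and
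\[\Hom^*(T_y,T_x)=\Hom^*(P_y,P_x)\otimes\Hom^*_C(\sigma_y^{-1},\sigma_x^{-1}).\]
This space is $\sigma_p$ if there is a nonzero path $p$ from $x$ to $y$, and zero otherwise. The chosen isomorphisms make these identifications multiplicative. By condition (b), the summands of the $T_x$ therefore form a tilting subcategory isomorphic to $\tilde\La$.

Let $g\in F$. Choose an isomorphism $\sigma_x^{-1}\Lo\sigma_g^{-1}\cong\sigma_{gx}^{-1}$ at one vertex $x$. Since $\tilde Q$ is a tree and the $\sigma_a$ are invertible, it extends uniquely to all vertices, compatibly with the isomorphisms fixed above. Thus the action of $g$ on $\cald$ preserves the tilting subcategory and induces the deck transformation $g$ on it.
\end{proof}

\subsection{Isomorphic local systems give derived equivalences}
Primes refer to a second algebra $\La'=A'\langle C',\sigma'\rangle$. An orientation preserving diffeomorphism $f\colon(\Sigma,M)\to(\Sigma',M')$ lifts to a map $\calp\to\calp'$. A lift gives a bijection $\tilde f$ between graded arcs and an isomorphism $f_*\colon\Pi\to\Pi'$, with $f_*z=z'$ and $\tilde f(g\gamma)=f_*(g)\tilde f(\gamma)$. Another lift changes $f_*$ by a conjugation, which can be absorbed into $\Psi$ in Theorem 1.

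\begin{prop}\label{prop sufficient}
If $f$ and $\Psi$ are as in Theorem 1, then $\La$ and $\La'$ are derived equivalent.
\end{prop}

\begin{proof}
The graded arcs $\tilde f(P_x)$ do not cross, all angles between them have degree zero, and they form a tree with vertex set $\tilde M'$. By (S3) they generate $\per\tilde A'$. By (S2) and (S3) they form a tilting subcategory isomorphic to $\tilde A$. Let $\Theta\colon\per\tilde A\to\per\tilde A'$ be the resulting equivalence.

For $g\in\Pi$, the functor $g^{-1}\Theta^{-1}f_*(g)\Theta$ fixes every $P_x$ up to isomorphism. It is therefore induced by a rescaling of the arrows of $\tilde A$, which is isomorphic to the identity because $\tilde Q$ is a tree. Hence $\Theta g\cong f_*(g)\Theta$, and $\Theta\otimes\Psi\colon\cald\to\cald'$ is compatible with the isomorphism $F\to F'$ induced by $f$. Now apply Proposition \ref{prop untwist} and Lemma \ref{lem graded Rickard}(b).
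\end{proof}

\section{Lifting derived equivalences to coverings}\label{sect 4}

\subsection{Rigid complexes are gradable}
\begin{lemma}\label{lem gradable}
Let $G$ be a finite direct product of finitely generated free groups, and let $\La$ be a $G$-graded algebra. Every $X\in\per\La$ with $\Hom(X,X[1])=0$ admits a grading. If $X$ is indecomposable, the grading is unique up to isomorphism and the action of $G$.
\end{lemma}

\begin{proof}
Let $X$ be a bounded complex of finitely generated projectives $X^n$ with differential $d$, and suppose first that $G=\ZZ$. The group $K=\prod_n\mathrm{Aut}(X^n)$ acts on the variety of all differentials on the $X^n$. The orbit $Kd$ is open, since $\Hom(X,X[1])=0$. Grading the $X^n$ arbitrarily, we get an action of $K\rtimes k^\times$. The stabilizer of $Kd$ in $k^\times$ is an open subgroup, hence all of $k^\times$. So the stabilizer of $d$ in $K\rtimes k^\times$ surjects onto $k^\times$, and it contains a one-parameter subgroup that projects to $t\mapsto t^m$ for some $m\neq0$. Its weights grade $X$ compatibly with $m$ times the grading of $\La$. Splitting $X$ according to the weights modulo $m$ gives a grading of $X$. The same argument works over a locally bounded category, since $X$ involves only finitely many objects.

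In general, the lower central series of $G$ has free abelian factors and trivial intersection, by the theorems of Magnus and Witt \cite{MKS}. Refining it, we get normal subgroups $G=G_0\supset G_1\supset\cdots$ with $G_i/G_{i+1}\cong\ZZ$ and trivial intersection. The category $\La\#(G/G_{i+1})$ is the covering of a $\ZZ$-grading of $\La\#(G/G_i)$, and every lift of $X$ is rigid by \eqref{eq cover}. By induction, $X$ has a $G/G_i$-grading for every $i$.

Let $n\geq 2$ bound the total number of indecomposable summands of the terms of $X$, and let $\Omega\subset G$ be the finite set of degrees that occur in $\La$. Choose $i$ such that $G_i$ contains no nontrivial product of at most $n$ elements of $\Omega\cup\Omega^{-1}$. In a basis homogeneous for the $G/G_i$-grading, each entry of $d$ is then $G$-homogeneous. Consider the graph on the summands with one edge for each nonzero entry. The product of the degrees along a simple cycle lies in $G_i$, so it is trivial. Hence the summands can be given degrees in $G$ that make $d$ homogeneous.

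For uniqueness, decompose the identity of $X$, as a morphism between two graded forms and in both directions, according to \eqref{eq cover}. Since $\End X$ is local, one of the components is invertible.
\end{proof}

\subsection{Making two gradings compatible}
For Theorem 3 we need to treat several surfaces at once. In the rest of this section, $\La$ denotes an algebra of one of two kinds:
\begin{itemize}
\item $\La=A\langle C,\sigma\rangle$, and we put $Z=Q$;
\item $\La=A_1\otimes\dots\otimes A_n\otimes C$, and $Z$ is the cube complex $Q_1\times\dots\times Q_n$ formed from the quivers of the $A_i$.
\end{itemize}
In the second case a nonzero path $p$ is a tuple of nonzero paths, and $\sigma_p=p\otimes C$. In both cases $\La=\bigoplus_p\sigma_p$ has a standard grading by $F=\pi_1(Z)$. We write $C_i$ for the copy of $C$ at a vertex $i$ of $Z$, and $H$ for the abelianization of $F$.

A nonzero path in a gentle algebra repeats no arrow, and a nontrivial one is determined by its set of arrows. Therefore
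\begin{equation}\label{eq separated}
\text{the $H$-homogeneous components of $u\La v$ are the spaces $u\sigma_pv$.}
\end{equation}
Let $\La'$ be a second algebra of one of these kinds, with its standard $F'$-grading.

\begin{prop}\label{prop compatible}
If $\La$ and $\La'$ are derived equivalent, then there is an $F'$-graded tilting complex $T$ over $\La'$ with $\End T\cong\La$ such that every $u\sigma_pv$ is a graded subspace for the induced grading of $\La$. This grading is connected.
\end{prop}

\begin{proof}
Give $\La$ its $H$-grading, and take a tilting complex over $\La$ with endomorphism algebra $\La'$. By Lemma \ref{lem gradable} its summands can be graded, which gives an $H$-grading of $\La'$. By Lemma \ref{lem graded Rickard}(a), there is an $H$-graded tilting complex $T$ over $\La'$ whose graded endomorphism algebra is $\La$.

The $H$-grading of $\La'$ and the abelianization of its standard grading define two tori in the linear algebraic group of automorphisms of $\La'$ that fix the idempotents. Maximal tori are conjugate. So after twisting the $H$-grading and $T$ by an automorphism, we may assume that the two tori commute. By \eqref{eq separated} for $\La'$, the $H$-grading and the standard grading now form an $(H\times F')$-grading of $\La'$.

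By Lemma \ref{lem gradable}, each indecomposable summand of $T$ has an $(H\times F')$-grading, and after a shift its $H$-component is the grading that we already have. Thus the $H$-grading of $\La=\End T$ extends to an $(H\times F')$-grading. By \eqref{eq separated} for $\La$, each $u\sigma_pv$ is $F'$-graded.

Finally, $\per(\La\#F')\simeq\per(\La'\#F')$ by Lemma \ref{lem graded Rickard}(a). Since $\La'\#F'$ is connected, this category has no nontrivial orthogonal decomposition. So $\La\#F'$ is connected.
\end{proof}

\subsection{Compatible gradings come from the surface}
\begin{prop}\label{prop structure}
Suppose that $\La$ has a connected $G$-grading in which every $u\sigma_pv$ is a graded subspace. Let $N\subset G$ be the stabilizer of a component of $C_i\#G$, for some vertex $i$.
\begin{enuma}
\item $N$ is normal in $G$, and there is a surjection $\varphi\colon F\to G/N$.
\item Let $q\colon G\to G_1$ be a surjection with $q(N)=1$. Then $\La\#G_1$ is isomorphic, with its $G_1$-action, to the pull-back of $\La$ along the covering of $Z$ defined by $q\varphi$.
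\end{enuma}
\end{prop}

\begin{proof}
For an arrow $a\colon i\to j$, the bimodule $\sigma_a$ is graded and invertible, so it induces an equivalence $\per(C_i\#G)\to\per(C_j\#G)$. Hence the nonzero homogeneous elements of $\sigma_a$ join each component of $C_i\#G$ to exactly one component of $C_j\#G$, and conversely.

Let $\Gamma$ be the graph whose vertices are the components of all the $C_i\#G$, with one edge for each such pair and each arrow $a$. Then $\Gamma$ is a covering of the $1$-skeleton of $Z$. A nonzero homogeneous element of $\sigma_p$ is a sum of products of homogeneous elements of the $\sigma_a$, so it joins the two ends of a lift of $p$. In the product case, this shows that the two routes around a square of $Z$ have lifts with the same ends. So $\Gamma$ defines a covering of $Z$ in both cases. It is connected because $\La\#G$ is.

The group $G$ acts on $\Gamma$ by deck transformations, transitively on the fibres. A deck transformation with a fixed point is trivial. Thus $N$ is normal and the covering is Galois with group $G/N$, which proves (a).

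For (b), note that each component of $C_i\#G_1$ maps isomorphically onto $C_i$, and that the graph attached to the $G_1$-grading is $\Gamma/\ker q$. The morphisms between two components are the sum of the $\sigma_p$ over the paths $p$ that lift to a path between them. This is the pull-back.
\end{proof}

We will use Schreier's theorems that a nontrivial finitely generated normal subgroup of a free group has finite index, and that a subgroup of finite index in a free group of rank $b\geq 1$ is free of rank at least $b$. We also use that a surjection between free groups of the same finite rank is an isomorphism. See \cite{MKS}.

\begin{cor}\label{cor lift}
Under the hypotheses of Theorem 1, if $A\langle C,\sigma\rangle$ and $A'\langle C',\sigma'\rangle$ are derived equivalent, then there are an isomorphism $\varphi\colon F\to F'$ and a $\varphi$-compatible equivalence $\cald\to\cald'$.
\end{cor}

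\begin{proof}
Apply Propositions \ref{prop compatible} and \ref{prop structure} with $G=F'$. The group $N$ is finitely generated and normal in $F'$, and $C$ has a connected $N$-grading. If $N\ne1$, then $r(C)\ge b(A')$, which is excluded. So $\varphi$ maps $F$ onto $F'$, and $b(A)\ge b(A')$. By symmetry the ranks are equal, so $\varphi$ is an isomorphism and $\La\#F'\cong\tilde\La$. The equivalence is given by Lemma \ref{lem graded Rickard}(a) and Proposition \ref{prop untwist}.
\end{proof}

\section{Recovering the surface from the covering}\label{sect 5}

In this section $C$ and $C'$ are Gorenstein, and no condition is imposed on $r(C)$ or $r(C')$. The category $\cald=\per(\tilde A\otimes C)$ has the Serre functor $\nu=\nu_{\tilde A}\otimes\nu_C$.

\subsection{Objects along the boundary}
For $X\in\cald$, let $X|$ be the underlying complex of $\tilde A$-modules. It is perfect, hence a sum of graded arcs, which we call the \emph{arcs of $X$}. They are far from determining $X$, but they detect the subcategories that we need.

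\begin{lemma}\label{lem restrict}
Let $\calt$ be a thick subcategory of $\per\tilde A$. An object $X\in\cald$ lies in the thick subcategory generated by $\{T\otimes C\mid T\in\calt\}$ if and only if $X|\in\calt$.
\end{lemma}

\begin{proof}
The condition is necessary because $(T\otimes C)|$ is a sum of copies of $T$. Conversely, the bar resolution over $C$ shows that $X$ lies in the localizing subcategory generated by the compact object $X|\otimes C$. A compact object in this subcategory lies in the thick subcategory generated by $X|\otimes C$, by \cite{Ne}.
\end{proof}

For $S\subset\tilde M$, let $\cald_S$ consist of the objects all of whose arcs have both endpoints in $S$. By \eqref{eq ends}, it is the right perpendicular category of the objects $\beta_p\otimes C$ with $p\notin S$. By Lemma \ref{lem restrict}, it is generated by the objects $\gamma\otimes C$, where $\gamma$ has both endpoints in $S$. For a line $\ell$, the category $\cald_\ell$ is thus generated by the $\beta_p\otimes C$ with $p\in\ell$. Define
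\[\calb=\{X\in\cald\mid \text{for each $Y\in\cald$, we have }\Hom^*(Y,\nu^jX)=0\text{ for }j\gg0\}.\]

\begin{lemma}\label{lem boundary}
\begin{enuma}
\item $\calb$ is the orthogonal direct sum of the categories $\cald_\ell$, where $\ell$ runs over the lines.
\item Every equivalence $\Phi\colon\cald\to\cald'$ induces a bijection $\ell\mapsto\ell'$ between lines such that $\Phi(\cald_\ell)=\cald'_{\ell'}$ and $\Phi(\cald_{\ell\cup m})=\cald'_{\ell'\cup m'}$.
\end{enuma}
\end{lemma}

\begin{proof}
Part (a). It suffices to test with $Y=\delta\otimes C$, where $\delta$ is an arc. We have
\[\RHom(\delta\otimes C,\nu^jX)\cong\nu_C^j\,\RHom_{\tilde A}(\nu_{\tilde A}^{-j}\delta,X),\]
and $\nu_C$ is an equivalence. So $X\in\calb$ if and only if, for each arc $\gamma$ of $X$ and each $\delta$, we have $\Hom^*(\delta,\nu_{\tilde A}^j\gamma)=0$ for $j\gg0$.

If both endpoints of $\gamma$ lie on one line, then $\nu^j_{\tilde A}\gamma$ moves towards an end of this line by (S4), and it is eventually disjoint from $\delta$. If $\gamma$ joins two different lines, then $\nu_{\tilde A}^j\gamma$ crosses $\gamma$ for all $j\ge1$. Hence $X\in\calb$ exactly when each arc of $X$ lies on a single line. Arcs on different lines are orthogonal, so (a) follows from Lemma \ref{lem restrict}.

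Part (b). An equivalence commutes with Serre functors, so $\Phi(\calb)=\calb'$. The generators $\beta_p\otimes uC$ of $\cald_\ell$ are indecomposable. Since $C$ is connected, any two of them are linked by a chain of nonzero graded morphism spaces. So $\Phi$ maps $\cald_\ell$ into a single summand $\cald'_{\ell'}$, and the same argument for $\Phi^{-1}$ gives the bijection. The category $\cald_{\ell\cup m}$ is the right perpendicular category of all $\cald_n$ with $n\ne\ell,m$, so it is preserved as well.
\end{proof}

\subsection{Objects between two lines}
Let $\calw=\cald/\calb$, enhanced by the dg quotient \cite{Dr}. For distinct lines $\ell,m$, let $\calw_{\ell m}$ be the thick subcategory generated by the image of $\cald_{\ell\cup m}$. For a graded arc $\gamma$ joining $\ell$ and $m$, define
\[\iota_\gamma\colon\per C\longrightarrow\calw,\qquad Y\longmapsto\gamma\otimes Y.\]

Moving the two endpoints of $\gamma$ alternately one step forward, we obtain morphisms of degree zero $\gamma=\gamma_0\to\gamma_1\to\gamma_2\to\cdots$. By (S3), their cones are boundary segments. They induce isomorphisms $\iota_\gamma\cong\iota_{\gamma_j}$. In the same way, any two graded arcs joining $\ell$ and $m$ give the same functor up to a shift.

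\begin{lemma}\label{lem wrapped}
Let $\ell,m,n$ be distinct lines. Let $\gamma$ join $\ell$ and $m$, and let $\delta$ join $\ell$ and $n$.
\begin{enuma}
\item $\iota_\gamma$ is an equivalence from $\per C$ to $\calw_{\ell m}$.
\item If $\ell,m,n$ are in cyclic order, and $d$ is the degree of the crossing of $\gamma$ with $\delta_j$ for $j\gg0$, then
\[\RHom_\calw(\iota_\gamma Y,\iota_\delta Y')\cong\RHom_C(Y,Y')[-d],\]
as bimodules in $Y$ and $Y'$. Otherwise the left hand side is zero.
\end{enuma}
\end{lemma}

\begin{proof}
Let $\varepsilon$ be any graded arc joining two different lines. The maps $\varepsilon_j\otimes Y'\to\varepsilon_{j+1}\otimes Y'$ have cones in $\calb$. By \eqref{eq ends}, for each $X\in\calb$ we have $\Hom^*(X,\varepsilon_j\otimes Y')=0$ for $j\gg0$. So this sequence computes the morphisms in the quotient:
\[\Hom^*_\calw(\iota_\gamma Y,\iota_\varepsilon Y')=\varinjlim_j\,\Hom^*(\gamma,\varepsilon_j)\otimes\Hom_C^*(Y,Y').\]
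Again by \eqref{eq ends}, the transition maps are isomorphisms once the endpoints of $\varepsilon_j$ have reached or passed those of $\gamma$ on the lines they share. For such $j$, the natural map from $\RHom(\gamma,\varepsilon_j)\otimes\RHom_C(Y,Y')$ to $\RHom_\calw(\iota_\gamma Y,\iota_\varepsilon Y')$ is a quasi-isomorphism of bimodules.

For $\varepsilon=\gamma$ we can take $j=0$, so $\iota_\gamma$ is fully faithful. Its image is thick, because $\per C$ is idempotent complete. Each generator $\varepsilon\otimes C$ of $\cald_{\ell\cup m}$ becomes zero or a shift of $\gamma\otimes C$ in $\calw$. This shows (a).

For $j\gg0$, the arcs $\gamma$ and $\delta_j$ have no common endpoint, and they cross if and only if $\ell,m,n$ are in cyclic order. So (b) follows from (S2).
\end{proof}

\subsection{The classification}
\begin{thm}\label{thm rigidity}
Let $\varphi\colon F\to F'$ be an isomorphism and let $\Phi\colon\cald\to\cald'$ be a $\varphi$-compatible equivalence. Then there are an orientation preserving diffeomorphism $f\colon(\Sigma,M)\to(\Sigma',M')$ inducing $\varphi$ and an equivalence $\Psi\colon\per C\to\per C'$ such that $\rho'(f_*g)\Psi\cong\Psi\rho(g)$ for all $g\in\Pi$.
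\end{thm}

\begin{proof}
\emph{Step 1: the lines.} The bijection $\ell\mapsto\ell'$ of Lemma \ref{lem boundary} is $\varphi$-equivariant, because $g\cald_\ell=\cald_{g\ell}$. The functor $\Phi$ induces an equivalence $\overline\Phi\colon\calw\to\calw'$ which maps $\calw_{\ell m}$ onto $\calw'_{\ell'm'}$. By Lemma \ref{lem wrapped}(b), the lines $\ell,m,n$ are in cyclic order if and only if $\Hom^*(\calw_{\ell m},\calw_{\ell n})\ne0$. Hence the bijection preserves the cyclic order.

\emph{Step 2: the marked points.} Identify each line with $\ZZ$ so that $\nu_{\tilde A}$, respectively $\nu_{\tilde A'}$, acts as the translation by $1$. Let $g$ generate the stabilizer of a line $\ell$ and act on it as the translation by $t>0$. Then $\varphi(g)$ generates the stabilizer of $\ell'$ and acts on it as a translation by some $t'$. We claim that $t'=t$.

Let $X=\beta_p\otimes C$ with $p\in\ell$. For $j\geq0$, both $g^jX$ and $\nu^{jt}X$ are the tensor product of the same boundary segment with a generator of $\per C$. So $\Hom^*(g^jX,\nu^{jt}X)\ne0$, and therefore
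\[\Hom^*\big(\varphi(g)^j\Phi X,\ \nu^{jt}\Phi X\big)\ne0\qquad\text{for all } j\ge0.\]
The object $\Phi X$ lies in $\cald'_S$ for some finite interval $S\subset\ell'$. The two objects above then lie in $\cald'_{S+jt'}$ and $\cald'_{S+jt}$, and these categories are orthogonal if the intervals are disjoint. This forces $t'=t$.

For one line $\ell$ in each $F$-orbit, choose an order preserving bijection $\ell\to\ell'$. By the claim, these bijections extend to a $\varphi$-equivariant bijection $h\colon\tilde M\to\tilde M'$. By Step 1, it preserves the cyclic order.

\emph{Step 3: the diffeomorphism.} For each edge $[p,q]$ of $\tilde\Delta$, take the arc $[h(p),h(q)]$. These arcs do not cross, and they form an $F'$-invariant tree with vertex set $\tilde M'$. Their images in $\Sigma'$ can therefore be drawn as simple arcs with disjoint interiors. They form a graph $\Delta''$ with vertex set $M'$, and the inclusion $\Delta''\subset\Sigma'$ is a homotopy equivalence. So $\Sigma'$ is, up to collars, a regular neighbourhood of $\Delta''$, just as $\Sigma$ is a regular neighbourhood of $\Delta$. The isomorphism $\Delta\to\Delta''$ preserves the linear order of the edges at each marked point. It therefore extends to an orientation preserving diffeomorphism $f\colon(\Sigma,M)\to(\Sigma',M')$, with a $\varphi$-equivariant lift that induces $h$. Lift it further to $\calp$, to obtain $\tilde f$ and $f_*$.

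\emph{Step 4: the local system.} Let $\gamma$ be a graded arc joining two lines $\ell\ne m$. Then $\tilde f\gamma$ joins $\ell'$ and $m'$. By Lemma \ref{lem wrapped}(a), there is an equivalence $\Psi_\gamma\colon\per C\to\per C'$, unique up to isomorphism, with
\[\overline\Phi\,\iota_\gamma\cong\iota_{\tilde f\gamma}\Psi_\gamma.\]
As $\tilde f$ commutes with shifts and with sliding the endpoints, $\Psi_\gamma$ depends only on the pair $\{\ell,m\}$.

Let $\gamma$ and $\delta$ be as in Lemma \ref{lem wrapped}(b), with $\ell,m,n$ in cyclic order. The integer $d$ is the same for $\tilde f\gamma$ and $\tilde f\delta$. Applying $\overline\Phi$, we obtain isomorphisms of bimodules
\[\RHom_{C'}(\Psi_\gamma Y,\Psi_\delta Y')\cong\RHom_C(Y,Y')\cong\RHom_{C'}(\Psi_\gamma Y,\Psi_\gamma Y').\]
Thus $\Psi_\delta\cong\Psi_\gamma$. Any two pairs of lines are linked by a chain of pairs in which consecutive pairs share exactly one line. So all $\Psi_\gamma$ are isomorphic to a single equivalence $\Psi$.

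Finally, let $g\in\Pi$. Its action on $\calw$ satisfies $g\,\iota_\gamma\cong\iota_{g\gamma}\,\rho(g)$. Since $\Phi$ is $\varphi$-compatible and $f_*$ lifts $\varphi$, we get
\[\iota_{\tilde f(g\gamma)}\Psi\rho(g)\cong\overline\Phi\,g\,\iota_\gamma\cong f_*(g)\,\overline\Phi\,\iota_\gamma\cong\iota_{\tilde f(g\gamma)}\,\rho'(f_*g)\Psi.\]
The functor $\iota_{\tilde f(g\gamma)}$ is fully faithful, so $\Psi\rho(g)\cong\rho'(f_*g)\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The condition is sufficient by Proposition \ref{prop sufficient}. It is necessary by Corollary \ref{cor lift} and Theorem \ref{thm rigidity}.
\end{proof}

\begin{cor}\label{cor untwisted}
In the situation of Theorem \ref{thm rigidity}, suppose that $\sigma$ and $\sigma'$ are trivial. Then $A$ is derived equivalent to $A'$, and $C$ is derived equivalent to $C'$.
\end{cor}

\begin{proof}
The second statement is given by $\Psi$. The kernels of $\rho$ and $\rho'$ are $s(F)$ and $s'(F')$, so $f_*s(F)=s'(F')$. Thus $f$ also identifies the local systems of $A$ and $A'$ with coefficients in $k$, and Proposition \ref{prop sufficient} applies.
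\end{proof}

Theorem 2 follows from Corollaries \ref{cor lift} and \ref{cor untwisted}.

\begin{ex}
Let $A$ have three vertices, arrows $a_1,a_2\colon1\to2$ and $b_1,b_2\colon2\to3$, and relations $a_1b_2=a_2b_1=0$. Its surface is a torus with one boundary component and two marked points. The closed walks $a_1a_2^{-1}$ and $b_1b_2^{-1}$ give simple closed curves of winding number zero which form a basis of $H_1(\Sigma)$. The Dehn twists along them preserve the line field and generate the action of $\mathrm{SL}_2(\ZZ)$ on $H_1(\Sigma)$.

Let $C=k[x]/(x^2)$. Then $r(C)=1$, and $\DPic(C)=k^\times\times\ZZ$ because $C$ is local \cite{RZ}. For $s,t\in k^\times$, twist the arrows $a_1$ and $b_1$ by $x\mapsto sx$ and $x\mapsto tx$. The resulting algebra $\La_{s,t}$ has dimension $18$. It is obtained from $A$ by adding a loop $x_i$ at each vertex $i$, with the relations $x_i^2=0$ and
\[x_1a_1=s\,a_1x_2,\quad x_1a_2=a_2x_2,\quad x_2b_1=t\,b_1x_3,\quad x_2b_2=b_2x_3.\]
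By Theorem 1, the algebras $\La_{s,t}$ and $\La_{s',t'}$ are derived equivalent if and only if
\[(s',t')=(s^at^b,\ s^ct^d)\qquad\text{for some }\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}_2(\ZZ).\]
If $s$ and $t$ are multiplicatively independent, infinitely many members of the family are derived equivalent to $\La_{s,t}$, but $\La_{t,s}$ is not.
\end{ex}

\section{Unique factorization of tensor products of gentle algebras}\label{sect 6}

In Theorem 3 the algebra $C$ may itself have gentle tensor factors, so a derived equivalence need not respect the given ones. We pass to high tensor powers and show that only boundedly many factors can be absorbed by $C$.

\begin{lemma}\label{lem bad factors}
Let $N$ be a normal subgroup of a product $F'_1\times\dots\times F'_n$ of nonabelian free groups of finite rank. If $N$ is generated by $d$ elements, then it has a nontrivial projection to at most $d(d+1)/2$ of the factors.
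\end{lemma}

\begin{proof}
Let $N_j$ be the projection of $N$ to $F'_j$, and let $J$ be the set of $j$ with $N_j\ne1$. For $j\in J$, the group $N_j$ is finitely generated and normal in $F'_j$, hence free of rank at least two. Commutators of elements of $N$ with elements of $F'_j$ lie in $N\cap F'_j$, so $N$ contains $[N_j,N_j]$.

Consider the image of $N$ in $\prod_{j\in J}N_j/[[N_j,N_j],N_j]$. It contains the commutator subgroup of every factor, so its Hirsch length is at least $|J|$. It is also nilpotent of class at most two with $d$ generators, so its Hirsch length is at most $d+\binom d2$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Put $B=A_1\otimes\dots\otimes A_r$ and $B'=A'_1\otimes\dots\otimes A'_s$. Replacing one copy of $B$ by $B'$ at a time, we see that
\[\La=B^{\otimes m}\otimes C\qquad\text{and}\qquad\La'=B'^{\otimes m}\otimes C\]
are derived equivalent for every $m$. Denote their gentle factors by $A_i$, $1\le i\le rm$, and $A'_j$, $1\le j\le sm$. Let $F_i,F'_j$ be the fundamental groups and $b_i,b'_j$ their ranks. Let $b$ be the largest of these ranks, let $d=\dim C$, and put $c=b\,d(d+1)/2$. The number $c$ does not depend on $m$.

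Propositions \ref{prop compatible} and \ref{prop structure} give a normal subgroup $N$ of $F'=\prod F'_j$, generated by at most $d$ elements, and a surjection $\prod F_i\to F'/N$. Let $J$ be the set of indices $j$ for which $N$ projects trivially to $F'_j$. We obtain a surjection
\[\prod_iF_i\longrightarrow\prod_{j\in J}F'_j,\qquad\text{and}\qquad\sum_{j\notin J}b'_j\le c\]
by Lemma \ref{lem bad factors}.

For $j\in J$, the images of the $F_i$ in $F'_j$ are normal subgroups that commute with each other. A nontrivial normal subgroup of a nonabelian free group has trivial centralizer. So exactly one factor $F_{i(j)}$ has a nontrivial image in $F'_j$. It follows that $F_i$ surjects onto $\prod_{i(j)=i}F'_j$, and hence
\begin{equation}\label{eq ranks}
b_i\ge\sum_{i(j)=i}b'_j\qquad\text{for all } i.
\end{equation}

Summing over $i$ gives $\sum b_i\ge\sum b'_j-c$. Both sums are proportional to $m$, and $m$ is arbitrary. By symmetry, $\sum b_i=\sum b'_j$. Therefore \eqref{eq ranks} is an equality for all but at most $c$ indices $i$. In particular, at least $rm-c$ indices are of the form $i(j)$, so $sm\ge rm-c$. As before, we conclude that $r=s$. Then at most $c$ indices $i$ are equal to $i(j)$ for more than one $j$. So for all but at most $2c$ indices $i$ there is a unique $j\in J$ with $i(j)=i$, and $b_i=b'_j$.

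For such a pair, the map $F_i\to F'_j$ is an isomorphism. Write $\La=A_i\otimes E$ and $\La'=A'_j\otimes E'$, where $E$ and $E'$ are the products of the remaining factors. They are Gorenstein. By Proposition \ref{prop structure}(b), the covering $\La\#F'_j$ is $\tilde A_i\otimes E$. Lemma \ref{lem graded Rickard}(a) now gives an equivalence
\[\per(\tilde A_i\otimes E)\longrightarrow\per(\tilde A'_j\otimes E')\]
compatible with $F_i\to F'_j$. By Corollary \ref{cor untwisted}, the algebras $A_i$ and $A'_j$ are derived equivalent.

Suppose that a derived equivalence class occurs $e$ times among the factors of $B$ and $e'$ times among those of $B'$. We have shown that $em-2c\le e'm$ for all $m$, so $e\le e'$. By symmetry $e=e'$.
\end{proof}

\begin{remark}
The Gorenstein hypothesis is used only in section \ref{sect 5}, where we need $\nu_C$ to be an equivalence. We do not know whether it can be removed. We have also not classified the twisted algebras with $b(A)\le r(C)$, where one derived category can come from several different surfaces.
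\end{remark}

\end{document}
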